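\documentclass{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bbm,enumitem,hyperref}

\newcommand{\kk}{\mathbbm{k}}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Inv}{\dot{\mathcal{S}}}
\newcommand{\HD}{\mathbf{HD}}
\newcommand{\Mor}{\mathrm{Mor}_2(\mathrm{Pr})}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\mop}{\mathrm{mop}}
\DeclareMathOperator{\Vect}{Vec}
\DeclareMathOperator{\sVect}{sVec}
\DeclareMathOperator{\Ver}{Ver}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
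\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\FP}{FPdim}
\DeclareMathOperator{\Fact}{Fact}
\DeclareMathOperator{\HC}{HC}
\DeclareMathOperator{\Ru}{Ru}
\DeclareMathOperator{\Rco}{Rco}

\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{Theorem}[Definition]{Theorem}
\newtheorem{Proposition}[Definition]{Proposition}
\newtheorem{Lemma}[Definition]{Lemma}
\newtheorem{Corollary}[Definition]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{remark}
\newtheorem{Remark}[Definition]{Remark}

\title{Partial Dualizability and Chromatic Non-Degeneracy\\ of Braided Tensor Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the exact level of dualizability, in the Morita 4-category of braided monoidal categories, of every braided tensor category with enough projectives over an algebraically closed field. Such a category is $(3+\frac24)$-dualizable if and only if it is finite. It is $(3+\frac34)$-dualizable if and only if, in addition, its symmetric center consists of the super representations of a finite group. For unimodular finite ribbon categories, we show that the latter condition is equivalent to chromatic non-degeneracy, and to the non-vanishing of the skein invariant of $S^2\!\times\! S^2$. We also show that chromatic compactness is equivalent to separability of the symmetric center. This proves both conjectures of D\'ecoppet and Ha\"ioun.
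\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

A 4-dimensional topological quantum field theory can be assembled one handle at a time. Costantino, Geer, Ha\"ioun and Patureau-Mirand \cite{CGHPM} carried this out for the admissible skein modules of a unimodular finite ribbon tensor category $\cB$. Handles of index 4, 3 and 2 can always be evaluated. This gives a symmetric monoidal functor
$$\cS_\cB:\HD_4^{2,3,4}\to\Vect$$
on 4-dimensional 2-handlebodies up to 2-equivalence, akin to the one of Beliakova and De Renzi \cite{BdR}. The 1-handle can be evaluated if $\cB$ is \emph{chromatic non-degenerate}, and the outcome is a non-compact TQFT. The 0-handle can be evaluated as well if $\cB$ is \emph{chromatic compact}. Both conditions are phrased in terms of a particular skein, and outside of special families they have had to be tested example by example.

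Higher category theory provides a parallel hierarchy. Brochier, Jordan and Snyder \cite{BJS} proved that a braided tensor category with enough projectives is a 3-dualizable object of the Morita 4-category $\Mor$. Between 3-dualizability and full dualizability lie the notions of $(3+\frac k4)$-dualizability \cite{Lur,Hai}, each of which accounts for one more 4-dimensional handle. The top of this hierarchy has received the most attention. Non-degenerate finite braided tensor categories are invertible \cite{BJSS}. D\'ecoppet \cite{Dec:rel} proved that a finite braided tensor category with separable symmetric center is fully dualizable, and obtained the converse in characteristic zero.

The intermediate levels are the ones of interest for smooth topology, since the fully defined theories do not detect exotic smooth structures \cite{Reu,CGHPM}. With this in mind, D\'ecoppet and Ha\"ioun \cite{DH} studied the mixed higher Verlinde categories $\Ver^{\zeta^{1/2}}_{p^{(n)}}$ of \cite{STWZ}. For $n=2$, $p>3$ and $\zeta$ a primitive fourth root of unity, they showed by a long Temperley-Lieb computation that the category is chromatic degenerate, and that its invariant vanishes on $\mathbb{C}P^2$, $\overline{\mathbb{C}P}^2$ and $S^2\!\times\!S^2$. The following statements were left open.
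\begin{enumerate}[label=(\roman*)]
\item Every unimodular finite braided tensor category is $(3+\frac24)$-dualizable, and the above example is not $(3+\frac34)$-dualizable. This is the first conjecture of \cite{DH}.
\item Chromatic degeneracy and the three vanishing statements hold for all roots of unity and all $n\geq 2$, with $p>3$ if $n=2$. This is the second conjecture of \cite{DH}.
\item Chromatic compactness is equivalent to separability of the symmetric center. This is conjectured in the introduction of \cite{DH}, see also \cite{Dec:rel}. The case of symmetric categories is in \cite{CGHPM}.
\item Chromatic non-degeneracy and chromatic compactness coincide with $(3+\frac34)$-dualizability and full dualizability. This is the expectation formulated in \cite{CGHPM}.
\end{enumerate}
We prove all four, by identifying each level of the two hierarchies.

\subsection*{Results}
\addcontentsline{toc}{subsection}{Results}

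We work over an algebraically closed field $\kk$ of characteristic $p\geq 0$. Let $G$ be a finite group and $z\in G$ a central element with $z^2=1$, where $z=1$ if $p=2$. We write $\Rep(G,z)$ for the symmetric tensor category of super representations of $G$ on which $z$ acts by the parity operator. Here $G$ is an ordinary finite group, not a group scheme, and its order may be divisible by $p$.

\begin{maintheorem}\label{thm:A}
Let $\cB$ be a braided tensor category with enough projectives, and let $\cE$ be its symmetric center. The following hold in $\Mor$.
\begin{enumerate}
\item The category $\cB$ is $(3+\frac14)$-dualizable.
\item It is $(3+\frac24)$-dualizable if and only if it is finite.
\item It is $(3+\frac34)$-dualizable if and only if it is finite and $\cE\simeq\Rep(G,z)$ for a finite group $G$.
\item It is fully dualizable if and only if it is finite and $\cE\simeq\Rep(G,z)$ with $|G|$ invertible in $\kk$, that is, $\cE$ is separable.
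\end{enumerate}
\end{maintheorem}

\noindent Unimodularity plays no role here. The main new content is in the second and third parts. The ``if'' direction of the last part is D\'ecoppet's theorem.

The skein-theoretic hierarchy has the same description. We write $\Inv_\cB$ for the scalar invariant of 2-handlebodies derived from $\cS_\cB$.

\begin{maintheorem}\label{thm:B}
Let $\cB$ be a unimodular finite ribbon tensor category with symmetric center $\cE$. The following conditions are equivalent.
\begin{enumerate}[label=(\alph*)]
\item There is a finite group $G$ with $\cE\simeq\Rep(G,z)$.
\item The category $\cB$ is $(3+\frac34)$-dualizable.
\item The category $\cB$ is chromatic non-degenerate.
\item The functor $\cS_\cB$ extends to $\HD_4^{1,2,3,4}$.
\item We have $\Inv_\cB(S^2\!\times\!S^2)\neq0$.
\end{enumerate}
If they fail, then $\cS_\cB$ vanishes on every 2-handlebody with a 2-handle that does not run over any 1-handle. Moreover:
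\begin{enumerate}
\item $\cB$ is chromatic compact if and only if $\cE$ is separable, if and only if $\cB$ is fully dualizable;
\item $\cB$ is twist non-degenerate if and only if (a) holds and the twist is the identity on $\cE$.
\end{enumerate}
\end{maintheorem}

\noindent Twist non-degeneracy is the condition under which the Hennings-Lyubashenko invariant of 3-manifolds can be normalized \cite{Lyu,CGHPM}. The last statement is thus a non-semisimple relative of the modularizability criterion of Brugui\`eres \cite{Bru}.

It was hoped in \cite{CGHPM} that a category which is chromatic non-degenerate but not chromatic compact might distinguish an exotic pair of closed 4-manifolds. By Theorem \ref{thm:B}, no finite tensor category of this kind exists in characteristic zero. Those that exist in positive characteristic are subject to stabilization, see Corollary \ref{cor:stable}.

For the mixed higher Verlinde categories, the two theorems replace all diagrammatic computation by an inspection of the symmetric center.

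\begin{maintheorem}\label{thm:C}
Let $p>0$ and $n\geq2$, with $p>3$ if $n=2$, and let $\zeta\in\kk$ be any root of unity. Then $\Ver^{\zeta^{1/2}}_{p^{(n)}}$ is $(3+\frac24)$-dualizable, but not $(3+\frac34)$-dualizable. It is chromatic degenerate. Its invariant vanishes on every 2-handlebody that has no 1-handles and at least one 2-handle, and in particular on $\mathbb{C}P^2$, $\overline{\mathbb{C}P}^2$ and $S^2\!\times\!S^2$.
\end{maintheorem}

One property of the symmetric center drives all the proofs: whether its fundamental group is \'etale. We show that this singles out the categories $\Rep(G,z)$. We then show that it decides whether the factorization functor $\cB\boxtimes\cB^{\rev}\to\cZ(\cB)$ preserves projective objects, and whether the integral of the coend of $\cB$ lies in the radical of the Hopf pairing. The first question governs dualizability and the second governs skein theory. The main external input is D\'ecoppet's exact sequence of coends \cite{Dec:rel}. We do not use the recently announced fiber functors from finite symmetric tensor categories to higher Verlinde categories \cite{OAI}.

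\subsection*{Further Directions}
\addcontentsline{toc}{subsection}{Further Directions}

We prove that the two hierarchies agree, but we do not identify $\cS_\cB$ with the theory that the cobordism hypothesis attaches to $\cB$. That would require an orientation structure on the dualizability data. The cobordism hypothesis is not used in any of our proofs. We also do not treat the question of \cite{DH} on the sensitivity of the chromatic degenerate theories, beyond the vanishing statement in Theorem \ref{thm:B}. That statement does not apply to the Mazur manifold, for instance.

\section{Background}

Tensor categories and tensor functors are as in \cite{EGNO}. A tensor functor is \emph{surjective} if every object of its target is a subquotient of an object in its image. We use the following fact several times \cite[Theorem 6.1.16]{EGNO}:
\begin{equation}\label{eq:EO}
\text{a surjective tensor functor between finite tensor categories preserves projectives.}
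\end{equation}

\subsection{Coends and Integrals}

Let $\cB$ be a finite braided tensor category and $H$ a Hopf algebra in $\cB$. Right $H$-modules in $\cB$ form a finite tensor category $\Mod(H)$. Let $H^+$ be the kernel of the counit $\varepsilon$. For a module $M$, let $M^H$ be the largest subobject on which $H^+$ acts by zero. For subobjects $N\subseteq M$ and $J\subseteq H$, let $N\cdot J$ be the image of $N\otimes J\to M$. The object of integrals $\Int(H):=H^H$ is a left ideal of $H$, and it is an invertible object of $\cB$ \cite{BKLT}.

\begin{Lemma}\label{lem:proj}
If $M$ is a projective $H$-module, then $M^H=M\cdot\Int(H)$.
\end{Lemma}
\begin{proof}
Both sides are additive subfunctors of $M$, and $M$ is a direct summand of the free module $M\otimes H$. So it suffices to treat a free module $X\otimes H$. The subobject $M^H$ is the kernel of the morphism $M\to M\otimes (H^+)^*$ adjoint to the action. As $X\otimes-$ is exact, we get $(X\otimes H)^H=X\otimes\Int(H)$. This equals $(X\otimes H)\cdot \Int(H)$ because $\Int(H)$ is a left ideal.
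\end{proof}

We recall some standard properties of the coend $L=\int^{X\in\cB}X^*\otimes X$, see \cite{Lyu,KL,Shi}. It is a Hopf algebra in $\cB$ with $\FP(L)=\FP(\cB)$. Its product is induced by the tensor product of $\cB$, and the double braiding induces a Hopf pairing $\omega:L\otimes L\to\one$. We have $\Hom(L,\one)\cong\End(\id_\cB)$, and algebra morphisms correspond to monoidal natural transformations. The category $\cB$ is unimodular if and only if $\Int(L)\cong\one$.

The double braiding makes every object $X$ into an $L$-module, naturally in $X$. We call this the \emph{monodromy action}. For this action, $X^L$ is the largest transparent subobject of $X$. There is a tensor equivalence $\cZ(\cB)\simeq\Mod(L)$. Under it, the factorization functor
$$\Fact:\cB\boxtimes\cB^{\rev}\to\cZ(\cB)$$
sends $X\boxtimes Y$ to $X\otimes Y$, with $L$ acting on $Y$ by monodromy.

Let $\cE$ be the symmetric center of $\cB$, and let $K$ be the coend of $\cE$. Strands colored by objects of $\cE$ can be moved through all other strands. Hence the canonical morphism $K\to L$ is central. An $L$-module centralizes $\cE$ in $\cZ(\cB)$ precisely when $K^+$ acts on it by zero.

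\begin{Theorem}[{\cite{Dec:rel}}]\label{thm:Dec}
The morphism $K\to L$ is an inclusion of Hopf algebras. The pairing $\omega$ descends to a non-degenerate pairing $\bar\omega$ on the quotient Hopf algebra $\bar L=L/(L\cdot K^+)$. The functor $\Fact$ takes values in the centralizer $\Mod(\bar L)\subseteq\Mod(L)$ of $\cE$, and it is surjective onto this subcategory.
\end{Theorem}

\subsection{Skein Theory}\label{sub:skein}

Let $\cB$ be a unimodular finite ribbon tensor category, with a non-zero modified trace $\mathsf t$. We follow \cite{CGHPM} and \cite[Section 1]{DH}. The category $\HD_4^{k,\dots,4}$ has closed oriented 3-manifolds as objects. Its morphisms are generated by diffeomorphisms and handles of index at least $k$, modulo the handle moves that stay in this range. A 2-handlebody $W$, made of handles of index at most 2, is read backwards as a morphism $\partial W\to\emptyset$ of $\HD_4^{2,3,4}$. We write $\cS_\cB(W)$ for the resulting linear form on the admissible skein module of $\partial W$.

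This form is computed from a Kirby diagram of $W$. One colors the attaching circles of the 2-handles red, and converts them to ordinary skeins with a chromatic morphism. One then replaces each dotted circle by the cutting morphism on the strands passing through it. Finally one opens the resulting graph along a projective edge and applies $\mathsf t$. The scalar $\Inv_\cB(W)$ is the value on a skein contained in a small ball, normalized so that $\Inv_\cB(D^4)=1$. The symbols $\mathbb{C}P^2$, $\overline{\mathbb{C}P}^2$ and $S^2\!\times\!S^2$ stand for the unknots with framings $\pm1$ and the 0-framed Hopf link.

Chromatic morphisms are constructed in \cite{CGHPM} from a non-zero integral $\Lambda:\one\to L$, and the invariants do not depend on which one is used. Concretely, a red component is evaluated as in \cite{Lyu}. One opens it up, uses the universal property of $L$, and inserts $\Lambda$. In particular, a 0-framed red circle around a strand colored by $X$ gives the monodromy action of $\Lambda$, which we denote by
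$$\Delta_0^X\in\End(X).$$
We also put $\Delta_+=\Inv_\cB(\mathbb{C}P^2)$ and $\Delta_-=\Inv_\cB(\overline{\mathbb{C}P}^2)$. Let $P_\one$ be the projective cover of $\one$. By unimodularity it is also the injective hull of $\one$.

\begin{Definition}[\cite{CGHPM}]
The category $\cB$ is \emph{chromatic non-degenerate} if $\Delta_0^{P_\one}\neq0$. It is \emph{chromatic compact} if $\Delta_0^{P_\one}$ is a non-zero multiple of the composite $P_\one\twoheadrightarrow\one\hookrightarrow P_\one$. It is \emph{twist non-degenerate} if $\Delta_+\Delta_-\neq0$.
\end{Definition}

\noindent It is proved in \cite{CGHPM} that $\cS_\cB$ extends to $\HD_4^{1,2,3,4}$ in the first case, and to all cobordisms in the second.

\subsection{Partial Dualizability}\label{sub:partial}

For a morphism $f$ with a right adjoint, let $\Ru(f)$ and $\Rco(f)$ denote the unit and counit. We view an object $X$ of a symmetric monoidal 4-category as a morphism in the delooping, so that $\Ru(X)=\coev$ and $\Rco(X)=\ev$. If $X$ is 3-dualizable, every word of length three in $\Ru$ and $\Rco$ yields a 3-morphism. We call it a \emph{3-dimensional handle} of $X$. Its \emph{index} is the number of letters $\Rco$ in the word.

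\begin{Definition}[\cite{Lur,Hai}]\label{def:partial}
A 3-dualizable object is \emph{$(3+\frac k4)$-dualizable} if its 3-dimensional handles of index $0,\dots,k-1$ have left adjoints.
\end{Definition}

\noindent The side of the adjoints reflects the convention of \cite{CGHPM,DH}, in which cobordisms are read backwards. The unit and counit of a left adjoint to the handle of index $j$ are 4-dimensional handles of index $3-j$ and $4-j$. So Definition \ref{def:partial} corresponds to the category $\HD_4^{4-k,\dots,4}$. Proposition \ref{prop:table} will describe the adjoints on both sides.

Handles of equal index are interchangeable. This kind of redundancy is known, see \cite{Hai}, and we include the argument.

\begin{Lemma}\label{lem:redundancy}
Two 3-dimensional handles of the same index have a left adjoint simultaneously. The same holds for right adjoints.
\end{Lemma}
\begin{proof}
Let $f\dashv g$ have unit $\eta$ and counit $\epsilon$, both with right adjoints. We claim that $\Rco(\eta)$ and $\Ru(\epsilon)$ correspond to each other under an equivalence of $\Hom$-categories.

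Put $a=f\eta$ and $b=\epsilon f$, so that $ba\simeq\id_f$. Their right adjoints are $a^R=f\eta^R$ and $b^R=\epsilon^Rf$. Taking right adjoints in the snake identities shows that $\epsilon^R$ and $\eta^R$ are the unit and counit of an adjunction $g\dashv f$. Therefore $\phi\mapsto(\phi f)\circ a$ and $\psi\mapsto(f\psi)\circ b^R$ are equivalences
$$\End(fg)\xrightarrow{\ \sim\ }\Hom(f,fgf)\xleftarrow{\ \sim\ }\End(gf).$$
The first sends $\Ru(\epsilon)$ to the morphism $a\to b^Rba\simeq b^R$ induced by the unit of $b\dashv b^R$. The second sends $\Rco(\eta)$ to the morphism $aa^Rb^R\to b^R$ induced by the counit of $a\dashv a^R$. Since $ba\simeq \id$, the unit of the composite adjunction $ba\dashv a^Rb^R$ is an equivalence $\id\simeq a^Rb^R$. It identifies $aa^Rb^R$ with $a$, and the two morphisms then agree by the triangle identity for $a\dashv a^R$. This proves the claim.

Applying the claim to $f=\ev$ and $f=\coev$ lets us exchange the two outer letters of a word. Applying it to $f=X$ lets us exchange the two inner letters, because equivalences preserve units and counits. These exchanges relate any two words of the same index.
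\end{proof}

\section{\'Etale Symmetric Centers}

\subsection{\'Etale Symmetric Tensor Categories}

Let $\cE$ be a finite symmetric tensor category. Its coend $K$ is a commutative Hopf algebra in $\cE$, the algebra of functions on the fundamental group of $\cE$ \cite{Del90}.

\begin{Definition}
We call $\cE$ \emph{\'etale} if the counit of $K$ is non-zero on $\Int(K)$.
\end{Definition}

\noindent The object $\Int(K)$ is simple. So $\cE$ is \'etale if and only if there is a morphism $e:\one\to K$ with $\varepsilon\circ e=\id$ and $e\cdot K^+=0$. Such an $e$ is an idempotent, and $K^+=K\cdot(1-e)$.

If $\cE$ is semisimple, the integral is $\sum_X\dim(X)\,\coev_X$, summed over the simple objects. Its counit is the global dimension of $\cE$. Hence
\begin{equation}\label{eq:separable}
\cE\text{ is separable}\iff\cE\text{ is \'etale and semisimple.}
\end{equation}

\begin{Lemma}\label{lem:quotient}
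Let $F:\cE\to\cE'$ be a surjective symmetric tensor functor. If $\cE$ is \'etale, so is $\cE'$.
\end{Lemma}
\begin{proof}
There is a canonical morphism of Hopf algebras $F(K)\to K'$ to the coend of $\cE'$. If $Y$ is a subquotient of $F(X)$, then by dinaturality the image of $Y^*\otimes Y$ in $K'$ lies in the image of $F(X)^*\otimes F(X)$. So $F(K)\to K'$ is an epimorphism, and it maps $F(K^+)$ onto $K'^+$. The image of $e$ has the required properties.
\end{proof}

For $p=2$, recall that $\Ver_4^+$ is the category of modules over $\kk[d]/(d^2)$, with $d$ primitive and with the triangular structure $1\otimes1+d\otimes d$.

\begin{Lemma}\label{lem:Ver4}
The category $\Ver_4^+$ is not \'etale.
\end{Lemma}
\begin{proof}
We have $\FP(K)=2$, and $\Hom(K,\one)\cong\kk[d]/(d^2)$ has dimension 2. So $K\cong\one\oplus\one$ as an object. If $e$ existed, then $K$ would be isomorphic to $\one\times\one$ as an algebra. The identity functor would then have a non-trivial monoidal automorphism $1+bd$. On a tensor product, however, the actions of $1+bd$ and of $(1+bd)\otimes(1+bd)$ differ by $b^2\,d\otimes d$. This forces $b=0$.
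\end{proof}

\begin{Theorem}\label{thm:etale}
A finite symmetric tensor category is \'etale if and only if it is equivalent to $\Rep(G,z)$ for a finite group $G$.
\end{Theorem}
\begin{proof}
The coend of $\Rep(G,z)$ is the algebra of functions on $G$ with the conjugation action. We may take for $e$ the characteristic function of the identity.

Conversely, let $\cE$ be \'etale. We construct a super fiber functor in three steps. The first is modelled on Balmer's splitting tower for separable algebras \cite{Bal}.

\medskip\noindent\emph{Step 1: there is a surjective symmetric tensor functor $\cE\to\cE'$ such that the coend $K'$ of $\cE'$ is a direct sum of copies of $\one$.}

The shear automorphism of the algebra $K\otimes K$ identifies the multiplication of $K$ with $\id\otimes\varepsilon$. So the kernel of the multiplication is generated by an idempotent, and $K$ is a separable algebra. Every $K$-module in $\cE$ is therefore a direct summand of a free module, and is dualizable for $\otimes_K$. These modules thus form a finite symmetric multitensor category. The endomorphism algebra $\Hom(\one,K)$ of its unit is then a product of copies of $\kk$ \cite[Theorem 4.3.1]{EGNO}. So $K$ is a product of separable commutative algebras $A$ with $\Hom(\one,A)=\kk$.

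Suppose that one of these factors $A$ is not $\one$. Then $\FP(A)\geq2$. The $A$-modules in $\cE$ form a finite symmetric tensor category $\cE_A$, and the free module functor $\cE\to\cE_A$ is surjective. By \cite[Lemma 6.2.4]{EGNO}, we have
$$\FP(\cE_A)=\FP(\cE)/\FP(A)\leq\tfrac12\FP(\cE).$$
By Lemma \ref{lem:quotient}, the category $\cE_A$ is \'etale, so we can repeat the construction. Frobenius-Perron dimensions are at least 1, so the process stops at a category $\cE'$ as required.

\medskip\noindent\emph{Step 2: every simple object of $\cE'$ is invertible.}

Let $X_i$ be the simple objects of $\cE'$, with Frobenius-Perron dimensions $d_i\geq1$ and projective covers $P_i$. Let $c_{ij}=[P_i:X_j]$. Since $K'$ is a sum of copies of $\one$, we have $\FP(K')=\dim\Hom(K',\one)$. A natural endomorphism of the identity functor is determined by its values on the $P_i$. Therefore
$$\sum_{i,j}c_{ij}d_id_j=\FP(\cE')=\FP(K')=\dim\End(\id_{\cE'})\leq\sum_i\dim\End(P_i)=\sum_ic_{ii}.$$
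As $c_{ii}\geq1$, this forces $d_i=1$ for all $i$.

\medskip\noindent\emph{Step 3: the fiber functor.}

By Step 2, the category $\cE'$ is integral, and tensor products of its simple objects are simple. A finite symmetric tensor category with these properties has a symmetric tensor functor to $\sVect$ if $p=0$ \cite{Del02} or $p>2$ \cite{EG1}, and to $\Ver_4^+$ if $p=2$ \cite{EG2}. In the last case the functor is not surjective, by Lemmas \ref{lem:quotient} and \ref{lem:Ver4}. It therefore lands in $\Vect$, the only proper tensor subcategory of $\Ver_4^+$.

By composition we get a symmetric tensor functor $F$ from $\cE$ to $\sVect$, or to $\Vect$ if $p=2$. Tannakian reconstruction \cite{Del90,Del02} gives $\cE\simeq\Rep(G,z)$, where $G$ is the finite supergroup scheme with algebra of functions $F(K)$. The existence of $e$ means that the local ring of $G$ at the identity is $\kk$. By translation, the same holds at every point. So $G$ is a finite group.
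\end{proof}

\subsection{The Factorization Functor and the Integral}

We return to a finite braided tensor category $\cB$ with symmetric center $\cE$, and to the Hopf algebras $K\subseteq L$. Let $q:L\to\bar L$ be the quotient morphism.

\begin{Lemma}\label{lem:restriction}
Every projective $L$-module is projective as a $K$-module in $\cB$. Moreover, we have $\Int(L)\subseteq L\cdot\Int(K)$.
\end{Lemma}
\begin{proof}
Any $K$-module $M$ in $\cB$ is a quotient of $M\otimes K\subseteq M\otimes L$. So restriction $\Mod(L)\to\Mod(K)$ is a surjective tensor functor, and \eqref{eq:EO} gives the first statement.

Let $P$ be a non-zero projective object of $\cB$. Then $P\otimes L$ is projective over $L$, and hence over $K$. Lemma \ref{lem:proj} gives $P\otimes L^K=P\otimes(L\cdot\Int(K))$. As $P\otimes-$ is exact and faithful, we get $L^K=L\cdot\Int(K)$. Finally, $\Int(L)=L^L$ is contained in $L^K$.
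\end{proof}

\begin{Theorem}\label{thm:key}
The following conditions are equivalent.
\begin{enumerate}
\item The symmetric center $\cE$ is \'etale.
\item The functor $\Fact:\cB\boxtimes\cB^\rev\to\cZ(\cB)$ preserves projective objects.
\item The morphism $q$ is non-zero on $\Int(L)$.
\end{enumerate}
When they hold, $q$ maps $\Int(L)$ isomorphically onto $\Int(\bar L)$.
\end{Theorem}
\begin{proof}
Assume the first condition. Then $e$ is a central idempotent of $L$, and $L\cdot K^+=L\cdot(1-e)$. So $L\cong\bar L\times L\cdot(1-e)$ as algebras, and $\Mod(\bar L)$ is a direct summand of $\Mod(L)$. In particular, projective $\bar L$-modules are projective over $L$. By Theorem \ref{thm:Dec} and \eqref{eq:EO}, the functor $\Fact$ sends projective objects to projective $\bar L$-modules. This gives the second condition.

Since $\varepsilon\circ e=\id$, the idempotent $e$ acts as the identity on $\Int(L)$. So $\Int(L)$ lies in the factor $\bar L$, and $q$ embeds it in the simple object $\Int(\bar L)$. This gives the third condition and the final statement.

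Now assume that $\cE$ is not \'etale, so that $\Int(K)\subseteq K^+$. Lemma \ref{lem:restriction} gives $\Int(L)\subseteq L\cdot K^+$, so the third condition fails. Let $M$ be the image under $\Fact$ of a non-zero projective object. It is non-zero, and $K^+$ acts on it by zero. If $M$ were projective over $L$, then Lemmas \ref{lem:restriction} and \ref{lem:proj} would give
$$M=M^K=M\cdot\Int(K)\subseteq M\cdot K^+=0.$$
So the second condition fails as well.
\end{proof}

\section{The Adjoints of the 3-Dimensional Handles}

In this section $\cB$ is a braided tensor category with enough projectives, not necessarily finite. We regard it as an object of $\Mor$ through its ind-completion $\cA=\Ind(\cB)$.

Recall the description of $\Mor$ from \cite{JFS,BJS}. Its objects are presentable braided monoidal $\kk$-linear categories. Its 1-morphisms are monoidal categories with central structures, and its 2-morphisms are centered bimodule categories. Its 3-morphisms are cocontinuous bimodule functors compatible with the centered structures, and its 4-morphisms are natural transformations of such. The object $\cA$ is 3-dualizable \cite{BJS}. All the categories in its dualizability data have enough compact projectives, and in the monoidal ones these are dualizable. We write $\Fun$ and $\End$ for categories of cocontinuous functors.

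\subsection{The Underlying Functors}

\begin{Lemma}\label{lem:underlying}
A 3-dimensional handle of $\cA$ has a left, respectively right, adjoint in $\Mor$ if and only if its underlying functor has one in $\mathrm{Pr}$.
\end{Lemma}
\begin{proof}
For right adjoints this is in \cite{BJS}, and the argument is the same on both sides. An adjoint of a bimodule functor is a lax or oplax bimodule functor. Its structure morphisms are invertible when the acting object is dualizable. They are then always invertible, since both sides are cocontinuous in the acting object and dualizable objects generate under colimits. Compatibility with the centered structures is the commutativity of a square of natural isomorphisms, and this passes to mates.
\end{proof}

A category $\cM$ with enough compact projectives is dualizable in $\mathrm{Pr}$, with dual $\cM^\vee=\Fun(\cM,\Vect)$. On such categories, transposition of functors is an involution which exchanges left and right adjoints.

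Let $\cM$ be a $\cC$-$\cD$-bimodule, viewed as a 2-morphism from $\cC$ to $\cD$ in the dualizability data of $\cA$. Its right adjoint is $\Fun_\cD(\cM,\cD)$. The unit and counit are the action and evaluation functors \cite{BJS}
$$\Ru(\cM):\cC\to\End_\cD(\cM),\qquad\Rco(\cM):\Fun_\cD(\cM,\cD)\boxtimes_\cC\cM\to\cD.$$

\begin{Lemma}\label{lem:transpose}
Let $\cD$ be the ind-completion of a tensor category with enough projectives. Then the transpose of $\Rco(\cM)$ is equivalent to the action functor $\cD\to\End_\cC(\cM)$.
\end{Lemma}
\begin{proof}
Let $\tau:\cD\to\Vect$ be the cocontinuous functor given by $\Hom(\one,-)$ on compact projectives. On such objects, the pairing $(P,Q)\mapsto\tau(P\otimes Q)$ is the $\Hom$ pairing composed with duality. Duality preserves compact projectives, so this pairing is perfect. Hence $X\mapsto\tau(X\otimes-)$ is an equivalence of right $\cD$-modules $\cD\simeq\cD^\vee$. Composition with $\tau$ is therefore an equivalence of right $\cC$-modules $\Fun_\cD(\cM,\cD)\simeq\cM^\vee$. By the tensor-hom adjunction, the dual of the source of $\Rco(\cM)$ is
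$$(\cM^\vee\boxtimes_\cC\cM)^\vee\simeq\Fun_\cC(\cM,\cM).$$
Now identify $\cD$ with $\cD^\vee$ by $Y\mapsto\tau(-\otimes Y)$. The transpose of the evaluation functor sends $Y$ to the functional
$$\phi\boxtimes m\mapsto\tau(\phi(m)\otimes Y)\cong\tau(\phi(m\triangleleft Y)).$$
This functional corresponds to the endofunctor $-\triangleleft Y$.
\end{proof}

Let $\cE$ be the symmetric center of $\cB$, and let $U:\Vect\to\Ind(\cE)$ be the functor with $U(\kk)=\one$. The functors $U$ and $\Fact$ also appear in the invertibility criterion of \cite{BJSS}.

\begin{Proposition}\label{prop:handles}
The object $\cA$ has 3-dimensional handles of index $0$, $1$, $2$ and $3$ whose underlying functors are equivalent to $U$, $\Fact$, $\Fact^\vee$ and $U^\vee$, respectively.
\end{Proposition}
\begin{proof}
We use the duals and adjoints described in \cite{GS,BJS}. The dual of $\cA$ is $\cA^\rev$. Both $\ev$ and $\coev$ are the monoidal category $\cA$, with the central structure $\Fact:\cA\boxtimes\cA^\rev\to\cZ(\cA)$. The right adjoint of a 1-morphism $\cC:\cA_1\to\cA_2$ is $\cC^\mop$. The unit is $\cC$ as an $\cA_1$-$(\cC\boxtimes_{\cA_2}\cC^\mop)$-bimodule, and the counit is $\cC$ as a $(\cC^\mop\boxtimes_{\cA_1}\cC)$-$\cA_2$-bimodule. Here $\cA_1$ and $\cA_2$ act through the central structure.

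Write $\cA^e=\cA\boxtimes\cA^\mop$ and $\HC=\cA\boxtimes_{\cA\boxtimes\cA^\rev}\cA^\mop$. Up to the order of the tensor factors, we obtain four bimodules with underlying category $\cA$:
\begin{align*}
\Ru(\coev)&:\Vect\Rightarrow\HC, & \Ru(\ev)&:\cA\boxtimes\cA^\rev\Rightarrow\cA^e,\\
\Rco(\coev)&:\cA^e\Rightarrow\cA\boxtimes\cA^\rev, & \Rco(\ev)&:\HC\Rightarrow\Vect.
\end{align*}
We have $\End_{\cA^e}(\cA)\simeq\cZ(\cA)$, and the action of $\cA\boxtimes\cA^\rev$ is $\Fact$. An $\HC$-module endofunctor of $\cA$ is an object of $\cZ(\cA)$ compatible with the balancing over $\cA\boxtimes\cA^\rev$. This means that its half-braiding equals both the braiding and the reverse braiding. So $\End_{\HC}(\cA)\simeq\Ind(\cE)$, as in \cite{BJSS}, and the action of $\Vect$ is $U$.

It follows that $\Ru(\Ru(\coev))$ is $U$ and that $\Ru(\Ru(\ev))$ is $\Fact$. By Lemma \ref{lem:transpose}, the handles $\Rco(\Rco(\coev))$ and $\Rco(\Rco(\ev))$ are the transposes of $\Fact$ and $U$.
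\end{proof}

\subsection{The Classification}

\begin{Proposition}\label{prop:table}
If $\cB$ is finite, its 3-dimensional handles have adjoints as follows.
\begin{center}
\begin{tabular}{c|c|c}
index & left adjoint & right adjoint\\\hline
$0$ & always & if and only if $\cE$ is semisimple\\
$1$ & always & if and only if $\cE$ is \'etale\\
$2$ & if and only if $\cE$ is \'etale & always\\
$3$ & if and only if $\cE$ is semisimple & always
\end{tabular}
\end{center}
\end{Proposition}
\begin{proof}
By Lemmas \ref{lem:redundancy} and \ref{lem:underlying}, it suffices to examine the four functors of Proposition \ref{prop:handles}. The last two rows follow from the first two by transposition.

Both $U$ and $\Fact$ are ind-extensions of exact functors between finite abelian categories. An exact functor between such categories has a left adjoint, and the adjunction extends to ind-completions. The right adjoint of the ind-extension preserves filtered colimits. It is therefore cocontinuous if and only if it is exact, that is, if and only if the original functor preserves projectives. For $U$, this says that $\one$ is projective in $\cE$, or equivalently that $\cE$ is semisimple. For $\Fact$, it says that $\cE$ is \'etale, by Theorem \ref{thm:key}.
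\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
For an object $X$ of $\cE$ and a vector space $V$, we have
$$\Hom(X,U(V))\cong\Hom_\kk(\Hom(X,\one)^*,V).$$
So the ind-extension of $X\mapsto\Hom(X,\one)^*$ is a left adjoint to $U$. This proves the first part.

If $\cB$ is finite, it is $(3+\frac24)$-dualizable by Proposition \ref{prop:table}. Conversely, suppose that $\Fact$ has a left adjoint. The center $\cZ(\cA)$ is the category of modules over the coend, which is now an ind-object. So the forgetful functor $\cZ(\cA)\to\cA$ has a left adjoint too. Their composite is the tensor product $T:\cA\boxtimes\cA\to\cA$, which therefore has a left adjoint $T^L$. As $T$ is cocontinuous, the object $T^L(P_\one)$ is compact projective, and has only finitely many simple quotients up to isomorphism. For every simple object $X$ of $\cB$, we have
$$\Hom(T^L(P_\one),X^*\boxtimes X)\cong\Hom(P_\one,X^*\otimes X)\neq0.$$
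The objects $X^*\boxtimes X$ are simple and pairwise non-isomorphic. So $\cB$ has finitely many simple objects, and is finite. This proves the second part.

The third part follows from the second, Proposition \ref{prop:table} and Theorem \ref{thm:etale}.

If $\cB$ is fully dualizable, all of its handles have left adjoints. So $\cB$ is finite, and $\cE$ is \'etale and semisimple. By \eqref{eq:separable} this means that $\cE$ is separable. By Theorem \ref{thm:etale} and Maschke's theorem, it also means that $\cE\simeq\Rep(G,z)$ with $|G|$ invertible. The converse is proved in \cite{Dec:rel}.
\end{proof}

\begin{Remark}
For finite $\cB$, the table shows that Definition \ref{def:partial} is equivalent to asking for right adjoints to the handles of index $3,\dots,4-k$. It also shows that the direction of the 4-morphisms matters. With the other direction, the first step of the hierarchy would already force $\cE$ to be semisimple.
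\end{Remark}

\section{The Associated Topological Invariants}

Throughout this section, $\cB$ is a unimodular finite ribbon tensor category with symmetric center $\cE$ and twist $\theta$.

\subsection{No 1-Handle}

The twist restricts to a monoidal automorphism of $\id_\cE$, whose square is the identity. For an integer $f$, let $\chi_f:K\to\one$ be the algebra morphism corresponding to $\theta^f|_\cE$.

\begin{Proposition}\label{prop:vanishing}
Let $W$ be a 2-handlebody with a 2-handle of framing $f$ that does not run over any 1-handle. If $\cE$ is not \'etale, or if $\theta^f|_\cE\neq\id$, then $\cS_\cB(W)=0$.
\end{Proposition}
\begin{proof}
We first show that $\chi_f$ vanishes on $\Int(K)$. If $\chi_f=\varepsilon$, this is the hypothesis that $\cE$ is not \'etale. Otherwise $\chi_f$ is non-zero on $K^+$, and the claim follows by applying $\chi_f$ to the equality $\Int(K)\cdot K^+=0$.

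Fix an admissible skein in $\partial W$, and let $C$ be the attaching circle of the given 2-handle. Carry out the procedure of Section \ref{sub:skein} for all the other components of the diagram. This does not affect $C$, because $C$ misses the discs bounded by the dotted circles. Open the resulting graph along an edge colored by a projective object $P$. Opening $C$ as well, and coloring it by arbitrary objects, defines a morphism $J:P\otimes L\to P$. The value that we want is $\mathsf t(J\circ(\id_P\otimes\Lambda))$.

Let $m:L\otimes K\to L$ be the multiplication. The composite $J\circ(\id_P\otimes m)$ is computed by replacing $C$ with two parallel strands, colored by objects $X\in\cB$ and $A\in\cE$. The strand colored by $A$ can be moved through every strand of the diagram, including itself. It can thus be separated from the rest and unknotted, leaving a cap decorated by $\theta_A^f$. So
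$$J\circ(\id_P\otimes m)=J\otimes\chi_f.$$
Hence $J$ vanishes on $P\otimes(L\cdot\Int(K))$. By Lemma \ref{lem:restriction}, the integral $\Lambda$ factors through $L\cdot\Int(K)$.
\end{proof}

The next argument is the one used in \cite{DH} for the Temperley-Lieb example.

\begin{Corollary}\label{cor:no1}
If $\cE$ is not \'etale, then $\cS_\cB$ does not extend to $\HD_4^{1,2,3,4}$.
\end{Corollary}
\begin{proof}
Consider the 2-handlebody $S^2\times D^2$, given by the 0-framed unknot. As a morphism $S^2\times S^1\to\emptyset$, it is a 2-handle followed by a 4-handle. In $\HD_4^{1,2,3,4}$, this 2-handle is cancelled by a 1-handle $S^3\to S^2\times S^1$. So in any extension, the non-zero form $\cS_\cB(D^4)$ would factor through $\cS_\cB(S^2\times D^2)$. The latter is zero by Proposition \ref{prop:vanishing}.
\end{proof}

\subsection{The Red Circle, or the 1-Handle and the 0-Handle}

\begin{Proposition}\label{prop:Delta0}
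If $\cE$ is not \'etale, then $\Delta_0^X=0$ for all $X$. If $\cE$ is \'etale and $P$ is projective, then the image of $\Delta_0^P$ is the largest transparent subobject of $P$. In particular, the image of $\Delta_0^{P_\one}$ is then the injective hull of $\one$ in $\cE$.
\end{Proposition}
\begin{proof}
The monodromy action factors through $\bar L$. If $\cE$ is not \'etale, then $q\circ\Lambda=0$ by Theorem \ref{thm:key}, which gives the first statement.

Let $\cE$ be \'etale. By Theorem \ref{thm:key}, the image of $\Delta_0^P$ is $P\cdot\Int(\bar L)$. Take a non-zero projective object $Q$. The $\bar L$-module $\Fact(Q\boxtimes P)=Q\otimes P$ is projective, by Theorem \ref{thm:Dec} and \eqref{eq:EO}. Lemma \ref{lem:proj} gives $Q\otimes P^{\bar L}=Q\otimes(P\cdot\Int(\bar L))$. Hence $P\cdot\Int(\bar L)=P^{\bar L}$, and this is the largest transparent subobject of $P$.

The functor $X\mapsto X^L$ is right adjoint to the exact inclusion $\cE\subseteq\cB$, so it preserves injectives. The object $P_\one$ is injective with socle $\one$. So $P_\one^L$ is injective in $\cE$ with socle $\one$.
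\end{proof}

\begin{Proposition}\label{prop:Hopf}
If $\cE$ is \'etale, then $\Inv_\cB(S^2\!\times\!S^2)\neq0$. If moreover $\theta|_\cE=\id$, then $\Delta_+\Delta_-=\Inv_\cB(S^2\!\times\!S^2)$.
\end{Proposition}
\begin{proof}
Put $\bar\Lambda=q\circ\Lambda$, which is a non-zero integral of $\bar L$ by Theorem \ref{thm:key}. The red Hopf link evaluates to $\omega(\Lambda\otimes\Lambda)=\bar\omega(\bar\Lambda\otimes\bar\Lambda)$. Since $\bar\omega$ is a non-degenerate Hopf pairing, the form $\bar\omega(\bar\Lambda\otimes-)$ is a non-zero cointegral of $\bar L$. A non-zero cointegral of a Hopf algebra in $\cB$ does not vanish on a non-zero integral \cite{BKLT,KL}. This proves the first statement.

A handle slide turns the unlink with framings $+1$ and $-1$ into the Hopf link with framings $1$ and $0$. So the value of the latter is $\Delta_+\Delta_-$. Its 0-framed component inserts $\Delta_0$ on the other component. For every $X$, the image of $\Delta_0^X$ lies in $X^L$, which is transparent. If $\theta|_\cE=\id$, we therefore have $\theta_X\circ\Delta_0^X=\Delta_0^X$. So the framing $1$ can be replaced by $0$.
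\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
By Theorem \ref{thm:etale}, condition (a) says that $\cE$ is \'etale. It is equivalent to (b) by Theorem \ref{thm:A}, and to (c) by Proposition \ref{prop:Delta0}. Condition (c) implies (d) by \cite{CGHPM}, and (d) implies (a) by Corollary \ref{cor:no1}. Propositions \ref{prop:vanishing} and \ref{prop:Hopf} show that (a) is equivalent to (e). The vanishing statement is Proposition \ref{prop:vanishing}.

The category $\cB$ is chromatic compact exactly when the image of $\Delta_0^{P_\one}$ is the socle $\one$ of $P_\one$. By Proposition \ref{prop:Delta0}, this holds if and only if $\cE$ is \'etale and $\one$ is injective in $\cE$. The latter condition means that $\cE$ is semisimple. We conclude by \eqref{eq:separable} and Theorem \ref{thm:A}.

Finally, Proposition \ref{prop:vanishing} with $f=\pm1$ gives $\Delta_+=\Delta_-=0$, unless $\cE$ is \'etale and $\theta|_\cE=\id$. In that case $\Delta_+\Delta_-\neq0$ by Proposition \ref{prop:Hopf}.
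\end{proof}

\begin{Corollary}\label{cor:stable}
In characteristic zero, every chromatic non-degenerate unimodular finite ribbon tensor category is chromatic compact. In any characteristic, the invariant of closed connected oriented 4-manifolds attached to such a category in \cite{CGHPM} takes equal values on manifolds related by an orientation-preserving homeomorphism.
\end{Corollary}
\begin{proof}
In characteristic zero, the categories $\Rep(G,z)$ are separable. For the second statement, the invariant is multiplicative under connected sums \cite{CGHPM}, and it is non-zero on $S^2\!\times\!S^2$ by Theorem \ref{thm:B}. The two manifolds become diffeomorphic after connected sums with copies of $S^2\!\times\!S^2$ \cite{Gom}.
\end{proof}

\section{The Mixed Higher Verlinde Categories}

The category $\Ver^{\zeta^{1/2}}_{p^{(n)}}$ is the abelian envelope of a quotient of the category of tilting modules for quantum $\mathfrak{sl}_2$ at $\zeta$ \cite{STWZ}. It is a unimodular finite ribbon tensor category \cite[Section 2.1]{DH}. We write $\Ver^+_{p^m}$ for the even part of the symmetric higher Verlinde category of \cite{BEO}.

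\begin{proof}[Proof of Theorem \ref{thm:C}]
By Theorems \ref{thm:A} and \ref{thm:B}, it is enough to show that the symmetric center $\cE$ is not of the form $\Rep(G,z)$. The hypothesis on $p$ and $n$ says that $p^{n-1}>3$. We claim that $\cE$ contains $\Ver^+_{p^m}$ for some $m$ with $p^m>3$.

If $\zeta\neq\pm1$, the quantum Frobenius functor embeds $\Ver^+_{p^{n-1}}$ in the symmetric center \cite{Dec:mixed}, and we take $m=n-1$. If $\zeta=\pm1$, the Kauffman bracket shows that the double braiding of the generating object with itself is the scalar $\zeta$. The even part of the category, which is $\Ver^+_{p^n}$, is then transparent, and we take $m=n$.

If $p$ is odd, then $\Ver^+_{p^m}$ contains an object of Frobenius-Perron dimension $1+2\cos(2\pi/p^m)$ \cite{BEO}. This number is irrational, because $p^m$ is odd and at least 5. All objects of $\Rep(G,z)$ have integral dimension, so $\cE$ is not of this form.

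If $p=2$, then $\Ver^+_{2^m}$ contains $\Ver_4^+$ \cite{BEO}. Every tensor subcategory of $\Rep(G)$ is the category of representations of a quotient of $G$, and so is \'etale. By Lemma \ref{lem:Ver4}, the category $\cE$ is again not of this form.
\end{proof}

\begin{Remark}
In characteristic $p>0$, all the levels of Theorem \ref{thm:A} are distinct. The category of $\mathbb{Z}$-graded vector spaces is $(3+\frac14)$-dualizable and no more. The categories of Theorem \ref{thm:C} are $(3+\frac24)$-dualizable and no more. The category $\Rep(\mathbb{Z}/p)$ is $(3+\frac34)$-dualizable, but not fully dualizable. In characteristic zero the last two levels of the theorem coincide.
\end{Remark}

\end{document}
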